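\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf Fourier--Helgason inversion by telescoping\\
on the one-sheeted hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bros and Moschella decomposed the square-integrable functions on the
hyperboloid $x_0^2-x_1^2-x_2^2=-1$ into boundary values from four tuboids,
and recovered each component from a Fourier--Helgason transform. We give a
short, self-contained proof of this result. In a rational parameter on the
light-cone, plane waves are powers of quadratic polynomials, and one
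differentiation gives an identity which makes the spectral expansion of the
Cauchy kernel telescope. For the discrete series, only two end-point values
remain. For the principal series, only one residue remains. The Lorentzian
Plancherel formulae follow. Neither special functions nor representation
theory are used.
\end{abstract}

\section{Introduction}

Harmonic analysis on the one-sheeted hyperboloid $X$, studied by Molchanov
\cite{Mol1} and Faraut \cite{F} among others, involves both the principal and
the discrete series of $SO_0(1,2)$. Bros and Moschella \cite{BM} cast it in a
form resembling Fourier--Laplace analysis in tubes. Their main result has
three parts (Theorems 1, 2 and 4 of \cite{BM}):

i) every $f\in L^2(X)$ is a sum of boundary values from four tuboids of the
complexified hyperboloid, each given by a Cauchy integral with kernel
$1/(z-x)^2$;

ii) in the two ``Lorentz'' tuboids, a function is recovered from its
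Fourier--Helgason (FH) transform by an integral over the principal series;

iii) in the two ``chiral'' tuboids, it is recovered by a sum over the discrete
series.

\smallskip
Part i) is a change of variables in the classical theory of Hardy spaces. The
difficulty lies in ii) and iii), which amount to two plane-wave expansions of
the Cauchy kernel. In \cite{BM}, Lorentz invariance and deformations of cycles
reduce the plane-wave integrals to special pairs of points. There they are
identified with Legendre functions of the first and second kind, and the
formulae of Mehler and Heine are quoted. A second proof of the continuous
expansion passes through a Fourier transform and an Abel integral. The later
accounts \cite{BJM,Mos} take over formulae of \cite{BM}. Related results have
been obtained through horospherical transforms \cite{GKO1,GKO2,Gi} and, for
the discrete series, through Rankin--Cohen brackets \cite{KP}.

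Our observation is that {\sl the plane-wave integrals need not be evaluated.}
After multiplication by $(z-z')^2$, the term of degree $s$ in either expansion
is a difference in $s$, up to a derivative along the cone
(Proposition~\ref{key}). Both expansions therefore collapse. Beyond the
residue theorem and the usual convergence theorems, we use two textbook facts,
stated where needed: the Cauchy formula for Hardy spaces of products of
half-planes, and Runge's theorem. We obtain ii) for all functions with the
decay required in \cite{BM}, whether or not they are boundary values from a
single tuboid, and iii) for all of $L^2(X)$. We also correct a factor $2$ in
the statement of iii) (Remark~\ref{norm}).

The coordinates, the proof of i) and the idea of expanding the Cauchy kernel
are taken from \cite{BM}. The splitting in i) goes back to Molchanov
\cite{Mol2}; see \cite[\S7]{N}. Proposition~\ref{key} is a form, before
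integration, of the three-term recurrence of Legendre functions, and summing
that recurrence is the classical route to Heine's formula
\cite[\S\S15.21, 15.4]{WW}. Difference operators in the spectral variable were
used by Cherednik \cite{C} to prove Harish-Chandra's inversion theorem, and
recently by Bassett, Cacciatori and Moschella \cite{BCM} to compute de Sitter
loop integrals. Our contribution is to derive both expansions directly from
one identity, with the estimates needed to integrate them against $f$.

Section 2 contains the geometry and this identity, and section 3 the
decomposition. Sections 4 and 5 treat the Lorentzian and chiral
transformations. Section 6 concludes with the Plancherel formulae. The
application of ii) to Volterra kernels in \cite[\S5]{BM} is not discussed.

\section{The tuboids and the plane waves in rational coordinates}

On $\C^3$ we put $[z\cdot z']=z_0z_0'-z_1z_1'-z_2z_2'$ and $z^2=[z\cdot z]$.
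Let $X^{(c)}=\{z:z^2=-1\}$ and $X=X^{(c)}\cap\R^3$, with the invariant measure
$\dd\sigma=\dd x_1\dd x_2/(2|x_0|)$. Writing $z=x+iy$ and
$\chi(z)=\Im(\bar z_1z_2)=x_1y_2-x_2y_1$, one defines the Lorentz and chiral
tuboids of $X^{(c)}$ by
\[
\T^\pm=\{y^2>0,\ \pm y_0>0\},\quad
\T_\leftarrow=\{y^2<0,\ \chi>0\},\quad
\T_\rightarrow=\{y^2<0,\ \chi<0\}.
\]

\subsection{Coordinates on the hyperboloid}

The part $z_0+z_1\ne0$ of $X^{(c)}$ is parametrized biholomorphically by
\[
z(\lambda,\mu)=\frac{(1+\lambda\mu,\ 1-\lambda\mu,\ \lambda+\mu)}{\lambda-\mu},
\qquad \lambda\ne\mu,
\]
with inverse $(\lambda,\mu)=(z_2+1,z_2-1)/(z_0+z_1)$. Substitution gives
\begin{equation}\label{chart}
\dd\sigma=\frac{\dd\lambda\,\dd\mu}{(\lambda-\mu)^2},\qquad
(z-z')^2=-\frac{4(\lambda-\lambda')(\mu-\mu')}{(\lambda-\mu)(\lambda'-\mu')}.
\end{equation}
For signs $\kappa,\kappa'$, let
$\tau^{\kappa\kappa'}=\{\kappa\Im\lambda>0,\ \kappa'\Im\mu>0\}$.

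\begin{proposition}\label{tubes}
The tuboids $\T^+,\T^-,\T_\leftarrow,\T_\rightarrow$ correspond to
$\tau^{-+},\tau^{+-},\tau^{++},\tau^{--}$ respectively, with the diagonal
removed from the last two.
\end{proposition}

\begin{proof}
If $z_0+z_1=0$, then $z_2=\pm1$ and $y^2=0$, so $z$ is in no tuboid.
Otherwise (\ref{chart}) with $z'=\bar z$ gives
$|\lambda-\mu|^2y^2=-4\Im\lambda\,\Im\mu$. The signs of $y_0$ (when $y^2>0$)
and of $\chi$ are read from
\begin{align*}
|\lambda-\mu|^2(y_0+y_1)&=2\Im(\mu-\lambda),\\
|\lambda-\mu|^2\chi(z)&=(1+|\mu|^2)\Im\lambda+(1+|\lambda|^2)\Im\mu.\qedhere
\end{align*}
\end{proof}

\subsection{Coordinates on the cone}

A complex vector with $\xi^2=0$ and $c=\xi_0+\xi_1\neq0$ can be written
uniquely as
\[
\xi=c\,\xi(t),\qquad \xi(t)=\Bigl(\frac{1+t^2}2,\ \frac{1-t^2}2,\ t\Bigr).
\]
Since $\chi(\xi)=\frac12|c|^2(1+|t|^2)\Im t$, the domains
$C_\leftarrow=\{\chi>0\}$ and $C_\rightarrow=\{\chi<0\}$ of the complex cone
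are given by $\Im t>0$ and $\Im t<0$. Integrals on the cone use the one-form
\[
\omega=\frac{\xi_1\dd\xi_2-\xi_2\dd\xi_1}{2\xi_0}=\frac c2\,\dd t,
\]
whose restriction to a path $\gamma$ is called $\dd\mu_\gamma$ in \cite{BM}.
If $a(\xi)$ is homogeneous of degree $-1$, then
$a\,\omega=\frac12a(\xi(t))\,\dd t$. In particular
$\int_\gamma a\,\omega=\frac12\int_\R a(\xi(t))\,\dd t$ for any loop $\gamma$
of the real future cone $C^+$ homotopic to the circle
$(1,\cos\alpha,\sin\alpha)$.

For $z=z(\lambda,\mu)$, the function $A(t)=[z\cdot\xi(t)]$ satisfies
\begin{equation}\label{A}
A(t)=\frac{(t-\lambda)(t-\mu)}{\lambda-\mu},\qquad
\frac1{A(t)}=\frac1{t-\lambda}-\frac1{t-\mu}.
\end{equation}

\subsection{A telescoping identity}

Given $z,z'\in X^{(c)}$, we write throughout
\[
A=[z\cdot\xi(t)],\quad B=[z'\cdot\xi(t)],\quad q=(z-z')^2,\quad
r=\frac AB,\quad w=B\dot r=\dot A-r\dot B,
\]
where the dot stands for $\dd/\dd t$.

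\begin{proposition}\label{key}
For $s\in\C$ and any local branch of $\log r$, put $u_s=s(r^s-r^{s-1})$. Then
\begin{equation}\label{tel}
\Bigl(s+\frac12\Bigr)\,q\,\frac{r^s}B
=\frac{u_{s+1}-u_s}B-\frac{\dd}{\dd t}\,(r^sw).
\end{equation}
\end{proposition}

\begin{proof}
For $v\in\C^3$, the polynomial
$[v\cdot\xi(t)]=\frac12(v_0+v_1)t^2-v_2t+\frac12(v_0-v_1)$ has discriminant
$-v^2$. At a root, the discriminant is the square of the derivative. Any given
$t$ is a root for $v=z-r(t)z'$, whence
\[
w^2=-(z-rz')^2=(r-1)^2-qr.
\]
Differentiating gives $B\dot w=r-1-q/2$. (If $r$ is constant, then $z=\pm z'$
and both sides vanish.) Therefore
\[
B\frac{\dd}{\dd t}(r^sw)=sr^{s-1}w^2+r^sB\dot w
=(r-1)\bigl((s+1)r^s-sr^{s-1}\bigr)-\Bigl(s+\frac12\Bigr)qr^s.\qedhere
\]
\end{proof}

\section{Cauchy integrals and the holomorphic decomposition}

We recall the classical theory \cite[Ch.~III, \S3]{SW}. Cutting the Fourier
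transform into quadrants splits $L^2(\R^2)$ orthogonally into the boundary
values of the four Hardy spaces $H^2(\tau^{\kappa\kappa'})$. The components of
$h\in L^2(\R^2)$ are the boundary values, in the $L^2$ sense, of
\begin{equation}\label{H}
H^{\kappa\kappa'}(\lambda,\mu)=-\frac{\kappa\kappa'}{4\pi^2}\int_{\R^2}
\frac{h(\lambda',\mu')\,\dd\lambda'\dd\mu'}{(\lambda-\lambda')(\mu-\mu')},
\qquad(\lambda,\mu)\in\tau^{\kappa\kappa'}.
\end{equation}
As in \cite{BM}, the Hardy space of a tuboid consists of the functions
$F=(\lambda-\mu)H$ with $H$ in the Hardy space of the corresponding tube. To
$f\in L^2(X)$ we always associate
\[
h(\lambda,\mu)=f(z(\lambda,\mu))/(\lambda-\mu).
\]

\begin{theorem}\label{dec}
Every $f\in L^2(X)$ is an orthogonal sum $f^++f^-+f_\leftarrow+f_\rightarrow$
of boundary values of functions $F^+,F^-,F_\leftarrow,F_\rightarrow$ in the
Hardy spaces of the four tuboids. In their respective domains,
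\begin{equation}\label{cauchy}
F^\pm(z)=-\frac1{\pi^2}\int_X\frac{f(x)\,\dd\sigma(x)}{(z-x)^2},\qquad
F_\leftrightarrows(z)=\frac1{\pi^2}\int_X\frac{f(x)\,\dd\sigma(x)}{(z-x)^2}.
\end{equation}
In each integral, $f$ may be replaced by the corresponding component.
\end{theorem}

\begin{proof}
By (\ref{chart}), the map $f\mapsto h$ is unitary from $L^2(X)$ onto
$L^2(\R^2)$, and (\ref{H}) multiplied by $\lambda-\mu$ is (\ref{cauchy}).
Proposition~\ref{tubes} gives the signs.
\end{proof}

\section{The Fourier--Helgason transformation in the Lorentz tuboids}

\subsection{Definition of the transforms}

A measurable function on $X$ is {\sl regular} if
$|f(x)|\le C(1+x_0^2)^{-1/2}$. Since
$1+x_0^2=(1+\lambda^2)(1+\mu^2)/(\lambda-\mu)^2$, this is the condition
$|h|\le C'(1+|\lambda|)^{-1}(1+|\mu|)^{-1}$ of \cite[Definition 1]{BM}. For
regular $f$, $\xi\in C^+$ and $-1<\Re s<0$, put
\[
\tilde f_\pm(\xi,s)=\int_X([x\cdot\xi]\pm i0)^sf(x)\,\dd\sigma(x),\qquad
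\tilde f_{\pm,\nu}(\xi)=\tilde f_\pm\bigl(\xi,-\tfrac12-i\nu\bigr).
\]
Powers of $[z\cdot\xi]$ are always taken on the principal branch. The
integrals converge because
\begin{equation}\label{L1}
\int_X|[x\cdot\xi]|^{a-1}(1+x_0^2)^{-1/2}\,\dd\sigma(x)=C_a\,\xi_0^{a-1}<\infty
\qquad(0<a<1).
\end{equation}
Indeed, by rotation and homogeneity we may take $\xi=(\frac12,-\frac12,0)$.
The integral is then
$\iint|\lambda-\mu|^{-a}(1+\lambda^2)^{-1/2}(1+\mu^2)^{-1/2}\dd\lambda\,\dd\mu$.
It is finite, since $(1+\mu^2)^{-1/2}\le|\mu|^{a/2-1}$ and
$\int|\lambda-\mu|^{-a}|\mu|^{a/2-1}\dd\mu=C|\lambda|^{-a/2}$ by scaling.
It follows that $\tilde f_\pm$ is holomorphic in $s$. It is also continuous in
$(\xi,s)$, since rotations act continuously on $L^1(X)$.

For $z\in\T^\pm$ we have $\pm\Im[z\cdot\xi]>0$ on the circle $\xi_0=1$ of
$C^+$. Hence there are $C,\delta>0$, locally uniform in $z$, such that for
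real $t$
\begin{equation}\label{arg}
C^{-1}\le\frac{|A(t)|}{1+t^2}\le C,\qquad \delta\le\pm\arg A(t)\le\pi-\delta.
\end{equation}

\subsection{The inversion formula}

Let $m_\pm(\nu)=e^{\pm\pi\nu}\,\nu\tanh\pi\nu/\cosh\pi\nu$.

\begin{theorem}\label{lor}
For regular $f$ and $z\in\T^\pm$, one has the absolutely convergent
representation
\begin{equation}\label{invlor}
F^\pm(z)=\frac1{2\pi^2}\int_0^\infty m_\pm(\nu)\,\dd\nu
\int_\gamma[z\cdot\xi]^{-\frac12+i\nu}\,\tilde f_{\mp,\nu}(\xi)\,\omega .
\end{equation}
In particular, if $f$ is the boundary value of a function of the Hardy space
of $\T^\pm$, the right-hand side is that function.
\end{theorem}

We deduce this from the following expansion, proved in subsection 4.3.

\begin{proposition}\label{kerlor}
For $z\in\T^+$ and $z'\in\T^-$,
\[
\int_0^\infty m_+(\nu)\,\dd\nu\int_\R A^{-\frac12+i\nu}B^{-\frac12-i\nu}\,\dd t
=-\frac4q.
\]
\end{proposition}

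\begin{proof}[Proof of Theorem~\ref{lor}]
It suffices to treat $\T^+$. Indeed, for $g(x)=f(-x)$ and $z\in\T^+$ we have
$F^-(-z)=G^+(z)$, $\tilde f_{+,\nu}=-ie^{\pi\nu}\tilde g_{-,\nu}$ and
$[-z\cdot\xi]^{-1/2+i\nu}=ie^{\pi\nu}[z\cdot\xi]^{-1/2+i\nu}$, while
$e^{2\pi\nu}m_-=m_+$.

On $\{\nu>0,\ t\in\R\}$, and for $p=(\lambda,\mu)\in\tau^{-+}$, define
\[
\dd M=\frac{m_+(\nu)}{4\pi^2}\,\dd\nu\,\dd t,\qquad
E_p(\nu,t)=\frac{[z(p)\cdot\xi(t)]^{-\frac12+i\nu}}{\lambda-\mu}.
\]
By (\ref{chart}), Proposition~\ref{kerlor} with $z'=\overline{z(p')}$ reads
\begin{equation}\label{gram}
\int E_p\,\overline{E_{p'}}\,\dd M
=\frac1{4\pi^2(\lambda-\bar\lambda')(\mu-\bar\mu')}.
\end{equation}
For $\varepsilon>0$ write
$p_\varepsilon=(\lambda-i\varepsilon,\mu+i\varepsilon)$ and
$\phi_\varepsilon=\int_{\R^2}h(p)\,\overline{E_{p_\varepsilon}}\,\dd p$.
For real $p$, formula (\ref{A}) gives
\[
|E_{p_\varepsilon}|\le|(t-\lambda)(t-\mu)(\lambda-\mu)|^{-1/2}
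=|[z(p)\cdot\xi(t)]|^{-1/2}\,|\lambda-\mu|^{-1},
\]
since the shift increases the modulus of each of the three factors. By
(\ref{L1}), the integral of this majorant against $|h|$ is at most
$C(1+t^2)^{-1/2}$. So $\phi_\varepsilon$ obeys that bound, and tends pointwise
to $\phi(\nu,t)=\tilde f_{-,\nu}(\xi(t))$ as $\varepsilon\to0$.

For $p\in\tau^{-+}$, (\ref{arg}) gives
$m_+|E_p|\le C\nu e^{-\delta\nu}(1+t^2)^{-1/2}$. Thus Fubini's theorem
applies, and (\ref{gram}) and (\ref{H}) yield
\begin{equation}\label{reg}
\int E_p\,\phi_\varepsilon\,\dd M=H^{-+}(p_\varepsilon).
\end{equation}
Let $\varepsilon\to0$, by dominated convergence, and multiply by
$\lambda-\mu$.
\end{proof}

\subsection{The Cauchy kernel as a residue}

\begin{proof}[Proof of Proposition~\ref{kerlor}]
Choose $0<\arg r<2\pi$ for real $t$, and put
\[
J(s)=\int_\R A^sB^{-s-1}\,\dd t=\int_\R r^s\,\frac{\dd t}B,\qquad
U(s)=s\bigl(J(s)-J(s-1)\bigr).
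\]
These functions are entire by (\ref{arg}). The partial fractions in (\ref{A})
give $J(0)=2\pi i=-J(-1)$. The rational functions $r$ and $w$ are finite at
infinity, and $r(\infty)\notin[0,\infty)$. So $r^sw$ has the same limit at
$t=\pm\infty$, and integration of (\ref{tel}) gives
\begin{equation}\label{rec}
\bigl(s+\tfrac12\bigr)\,q\,J(s)=U(s+1)-U(s).
\end{equation}

a) {\sl The integral over all real $\nu$.} The function
$k(s)=e^{-i\pi s}\cos\pi s/\sin^2\pi s$ has period $1$, and
$(s+\frac12)k(s)\,\dd s=m_+(\nu)\,\dd\nu$ on the line $s=-\frac12+i\nu$.
In the strip $|\Re s|\le\frac12$ we have
$k(s)=O(e^{\pi\Im s-\pi|\Im s|})$ at infinity. Since $\arg r$ stays away from
$0$ and $2\pi$, the product $kU$ decays exponentially there. Its only pole in
the strip is $s=0$, with residue $(J(0)-J(-1))/\pi^2=4i/\pi$. By (\ref{rec}),
\[
q\int_\R m_+(\nu)\,J\bigl(-\tfrac12+i\nu\bigr)\,\dd\nu
=\Bigl(\int_{\frac12-i\infty}^{\frac12+i\infty}
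-\int_{-\frac12-i\infty}^{-\frac12+i\infty}\Bigr)\,kU\,\dd s=-8.
\]

b) {\sl The integrand is even in $\nu$.} Replacing $s$ by $-1-s$ in
(\ref{rec}) shows that $-J(-1-s)$ satisfies the same recurrence as $J(s)$. The
two agree at $s=0$. As $U(0)=0$, they agree at $s=1,2,\dots$ by induction.
This means that
\[
\int_\R P(A/B)\,\frac{\dd t}B=-\int_\R P(B/A)\,\frac{\dd t}A
\]
for every polynomial $P$. Now $A/B$ and $B/A$ stay in a compact subset of
$\C\setminus[0,\infty)$. By Runge's theorem, a holomorphic function on a
simply connected plane domain is a locally uniform limit of polynomials. We
may therefore take $P(\zeta)=\zeta^s$ with $0<\arg\zeta<2\pi$, which gives
$J(s)=-e^{2\pi is}J(-1-s)$. Thus $e^{\pi\nu}J(-\frac12+i\nu)$ is even, and
each half-line contributes $-4$ in a).
\end{proof}

\section{The Fourier--Helgason transformation in the chiral tuboids}

\subsection{Definition of the transforms}

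For $f\in L^2(X)$, an integer $\ell\ge0$ and $\xi\in C_\leftrightarrows$, put
\[
\tilde f_{\leftrightarrows,\ell}(\xi)
=\int_X[x\cdot\xi]^{-\ell-1}f(x)\,\dd\sigma(x).
\]
By (\ref{A}), the value at $\xi=\xi(t)$ is
\[
\int_{\R^2}\frac{h(\lambda,\mu)}{(t-\lambda)(t-\mu)}
\Bigl(\frac1{t-\lambda}-\frac1{t-\mu}\Bigr)^\ell\dd\lambda\,\dd\mu .
\]
The bracket is bounded, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_X|[x\cdot\xi(t)]|^{-1}|f(x)|\,\dd\sigma(x)\le\pi\|f\|/|\Im t|.
\end{equation}
So the integral converges. Expanding the power exhibits it as a linear
combination of derivatives of $H^{++}$ (or $H^{--}$) at $(t,t)$. Hence
$\tilde f_{\leftrightarrows,\ell}$ is holomorphic in $C_\leftrightarrows$ and
depends only on the component $f_\leftrightarrows$.

\subsection{The inversion formula}

For $z=z(\lambda,\mu)\in\T_\leftrightarrows$, the function $[z\cdot\xi]$
vanishes on the two generatrices $t=\lambda$ and $t=\mu$ of
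$C_\leftrightarrows$. Let $\gamma(z)$ be any path in $C_\leftrightarrows$ from
the first to the second.

\begin{theorem}\label{chi}
For $f\in L^2(X)$ and $z\in\T_\leftrightarrows$, one has the absolutely
convergent expansion
\begin{equation}\label{invchi}
F_\leftrightarrows(z)=\frac1{2\pi^2}\sum_{\ell=0}^\infty(2\ell+1)
\int_{\gamma(z)}[z\cdot\xi]^\ell\,\tilde f_{\leftrightarrows,\ell}(\xi)\,\omega .
\end{equation}
\end{theorem}

Each integral equals
$\frac12\int_\lambda^\mu A^\ell\tilde f_{\leftrightarrows,\ell}(\xi(t))\,\dd t$,
along any path in the half-plane containing $\lambda$ and $\mu$. We choose the
arc $\Gamma$ of the circle (or line) orthogonal to $\R$.

\begin{proposition}\label{kerchi}
Let $z\in\T_\leftrightarrows$. There is $\theta<1$ such that
$|A/B|\le\theta$ on $\Gamma$ for every real point $z'=z(\lambda',\mu')$.
Moreover,
\[
\sum_{\ell=0}^\infty(2\ell+1)\int_\Gamma A^\ell B^{-\ell-1}\,\dd t=\frac4q.
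\]
\end{proposition}

To obtain Theorem~\ref{chi}, integrate this identity against
$f(z')\,\dd\sigma(z')/(4\pi^2)$ and use (\ref{cauchy}). The bound
$|A/B|\le\theta$ and (\ref{CS}) give absolute convergence, which justifies
exchanging the sum and the two integrals.

\subsection{The Cauchy kernel as an end-point term}

\begin{proof}[Proof of Proposition~\ref{kerchi}]
Fix an interior point $t$ of $\Gamma$. The map
$\iota(\zeta)=1/(t-\zeta)$ sends $\R\cup\{\infty\}$ onto a circle of diameter
$1/|\Im t|$. By (\ref{A}), $1/B=\iota(\lambda')-\iota(\mu')$ is a chord of
this circle. The arc $\iota(\Gamma)$ lies on a line through the centre, passes
through $\infty$ and avoids the circle. Its end-points $\iota(\lambda)$ and
$\iota(\mu)$, whose difference is $1/A$, are therefore outside the circle and
on opposite sides of it. Hence
\[
|A(t)|<|\Im t|\le|B(t)|.
\]
This also holds at the ends of $\Gamma$, where $A=0$. So we may take
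$\theta=\max_\Gamma|A(t)/\Im t|$.

Now integrate (\ref{tel}) along $\Gamma$ and sum over $s=0,\dots,N-1$. Since
$r$ vanishes at both ends, only $s=0$ contributes an end-point term, namely
$w(\lambda)-w(\mu)=\dot A(\lambda)-\dot A(\mu)=2$. Thus
\[
q\sum_{\ell=0}^{N-1}\Bigl(\ell+\frac12\Bigr)\int_\Gamma r^\ell\,\frac{\dd t}B
=2+\int_\Gamma u_N\,\frac{\dd t}B,
\]
and $|u_N|\le2N\theta^{N-1}\to0$.
\end{proof}

\begin{remark}\label{norm}
Our paths agree with those of \cite{BM}. For $z=(0,i\sinh v,\cosh v)$, the
path used there is $(1,\sin(\varphi+iv),\cos(\varphi+iv))$ with
$-\frac\pi2\le\varphi\le\frac\pi2$. Along it $t$ runs from
$-i\coth\frac v2=\lambda$ to $-i\tanh\frac v2=\mu$. The other paths are its
images under the connected group $SO_0(1,2)$, which preserves this order.

Theorem 4 of \cite{BM} is printed with the constant $1/(4\pi^2)$. That
constant goes with the form $2\omega$, which is the one actually integrated in
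\cite[\S6.3]{BM}. As a check, take $F=(\lambda-\mu)/((\lambda+i)(\mu+i))$ in
$\T_\leftarrow$. Residues give
$\tilde f_{\leftarrow,0}(\xi(t))=-4\pi^2(t+i)^{-2}$ and
$\tilde f_{\leftarrow,\ell}=0$ for $\ell\ge1$, so that
$\int_{\gamma(z)}\tilde f_{\leftarrow,0}\,\omega=2\pi^2F(z)$.
\end{remark}

\section{Conclusion: Plancherel formulae and separation of the four components}

The identity (\ref{reg}) also gives the Plancherel formulae of
\cite[\S7]{BM}.

\begin{proposition}\label{pl}
For regular $f$ and $g$,
\[
\int_X\overline{f^\pm}\,g^\pm\,\dd\sigma
=\frac1{2\pi^2}\int_0^\infty m_\pm(\nu)\,\dd\nu
\int_\gamma\overline{\tilde f_{\mp,\nu}}\;\tilde g_{\mp,\nu}\,\omega .
\]
The transforms and this identity extend by continuity to $L^2(X)$.
\end{proposition}

\begin{proof}
As before it suffices to treat $\T^+$, and by polarization we may take $g=f$.
Suppose first that $h$ has compact support. Write (\ref{reg}) at $p_\eta$,
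with $p$ real and $\eta>0$, and integrate against $\overline{h(p)}$. The
bounds being locally uniform, we get
\[
\int\overline{\phi_\eta}\,\phi_\varepsilon\,\dd M
=\int_{\R^2}\overline{h(p)}\,H^{-+}(p_{\varepsilon+\eta})\,\dd p
\ \longrightarrow\ \|f^+\|^2\qquad(\varepsilon,\eta\to0).
\]
So $\phi_\varepsilon$ is a Cauchy family in $L^2(M)$, and its pointwise limit
$\phi$ has norm $\|f^+\|$. For general regular $f$, truncate $h$ to
$|p|\le N$. The transforms converge pointwise by (\ref{L1}), and in $L^2(M)$
by the case just treated. Finally, regular functions are dense in $L^2(X)$.
\end{proof}

Each of the four transforms thus detects exactly one component of
Theorem~\ref{dec}. For regular $f$, Proposition~\ref{pl}, together with
continuity and analyticity in $s$, shows that $\tilde f_\mp$ vanishes
identically if and only if $f^\pm=0$. For $f\in L^2(X)$, section 5 shows that
all the $\tilde f_{\leftrightarrows,\ell}$ vanish if and only if
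$f_\leftrightarrows=0$. The components themselves are recovered by
(\ref{invlor}) and (\ref{invchi}).

\end{document}
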